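\documentclass[11pt]{article}

\usepackage{indentfirst}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SP}{\mathbb{S}}
\newcommand{\bp}{\mathit{bp}}
\newcommand{\gobp}{\mathfrak{bp}}
\newcommand{\df}{\mathit{def}}
\newcommand{\Flux}{\mathit{Flux}}
\DeclareMathOperator{\sgrad}{sgrad}

\begin{document}

\title{Lagrangian isotopies and Hamiltonian chords}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Entov, Ganor and Membrez that the
Poisson-bracket invariant of a Lagrangian submanifold does not exceed its
deformation invariant.

The required Lagrangian isotopy is explicit: one piece of the submanifold
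follows a Hamiltonian flow and the rest stays in place. The symplectic form
is not deformed and Moser's method is not used.

We also show that the same construction, applied to time-dependent
Hamiltonians, gives the exact value of the deformation invariant.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec-intro}

In this note we give an elementary proof of an inequality, due to M.~Entov,
Y.~Ganor and C.~Membrez \cite{EGM}, between two invariants of a closed
connected Lagrangian submanifold $L$ of a symplectic manifold $(M,\omega)$.

The first invariant concerns flux. A {\it Lagrangian isotopy} of $L$ is a
smooth family $\psi=\{\psi_t:L\to M\}_{0\le t\le T}$ of Lagrangian embeddings
starting at the inclusion. It defines closed 1-forms $\beta_t$ on $L$ and a
{\it flux path}:
\[
\beta_t:=\omega\big(\partial_t\psi_t,\,d\psi_t(\cdot)\big),\qquad
\Flux(\psi)_t:=\int_0^t[\beta_s]\,ds\in H^1(L;\R).
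\]
The value of $\Flux(\psi)_t$ on a loop is the symplectic area that the loop
sweeps out up to time $t$. For $\alpha\in H^1(L;\R)$, the {\it deformation
invariant} $\df_L(\alpha)$ is the supremum of the durations $T$ of Lagrangian
isotopies with
\begin{equation}
\label{eqn-flux}
\Flux(\psi)_t=-t\alpha,\qquad 0\le t\le T.
\end{equation}
Upper bounds on $\df_L$ come from pseudo-holomorphic curves, see \cite{EGM}
and the later work of E.~Shelukhin, D.~Tonkonog and R.~Vianna \cite{STV}.

The second invariant concerns Poisson brackets. A fibration $f:L\to\SP^1$ cuts
$L$ into four cyclically arranged pieces $X_0,Y_1,X_1,Y_0$. The {\it
Poisson-bracket invariant} $\bp_L(f)$ is large when there are functions $F$,
separating $X_0$ from $X_1$, and $G$, separating $Y_0$ from $Y_1$, for which
$\max\{F,G\}$ is small (see Section~\ref{subsec-comparison}). On a
parametrized torus each non-zero integral class is represented by a linear
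fibration, so $\bp_L$ becomes a function on $H^1(L;\Z)$. The following theorem
is the link between the two invariants, and the two-sided estimates for
particular tori in \cite{EGM} pass through it.

\begin{thm}[{\cite[Theorem 1.4]{EGM}}]
\label{thm-intro}
For a parametrized Lagrangian torus $L$ and every $\alpha\in H^1(L;\Z)$ one
has $\bp_L(\alpha)\le\df_L(\alpha)$.
\end{thm}

We prove it in its strong form \cite[Theorem 3.5]{EGM}, which covers every
fibration of every $L$. The estimates for particular tori are not revisited.

The proof in \cite{EGM} follows a method of L.~Buhovsky, M.~Entov and
L.~Polterovich \cite{BEP} (cf. \cite{EP}). One first arranges that $F$ and $G$
are constant near the corresponding pieces. One then computes the top exterior
power of $\omega+t\,dF\wedge dG$ to see for how long this form stays
symplectic, brings it back to $\omega$ by Moser's method \cite{Moser}, and
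tracks the area class of the image of $L$. The same deformation of $\omega$ is
used in the recent papers \cite{Ganor,EP-cob}.

Our proof is more direct. After a reparametrization of $G$, its flow fixes
$Y_0\cup Y_1$ pointwise. We can therefore {\it let $X_0$ follow the flow and
leave the rest of $L$ where it is}. Locally this map is the restriction of a
symplectomorphism, so it is a Lagrangian immersion. It is an embedding until
$X_0$ runs into $X_1$, and the only role of $F$ is to show that this takes a
long time.

Several ingredients have precedents. Reparametrizing the test functions is a
standard device from \cite{BEP}. The idea that an absence of short chords
keeps a Lagrangian built from a flow embedded goes back to K.~Mohnke
\cite{Mohnke}, whose construction was connected with Poisson brackets in
\cite{EP}. Moving a part of a Lagrangian by a flow that keeps it away from the
remainder is also a familiar operation; see, for instance, R.~Hind and
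E.~Opshtein \cite{HO}, where it produces a Hamiltonian isotopy. Our
contribution is the observation that this operation alone proves
Theorem~\ref{thm-intro}.

Section~\ref{sec-results} contains the precise statements and a discussion.
The whole proof of the inequality is in Section~\ref{sec-comparison-pf} and
quotes no earlier results. Section~\ref{sec-chords-pf} proves two complements,
on which the inequality does not depend.

\section{The main results}
\label{sec-results}

\subsection{The comparison of $\bp_L$ and $\df_L$}
\label{subsec-comparison}

We use the sign conventions of \cite{EGM}:
\[
i_{\sgrad G}\,\omega=-dG,\qquad \{F,G\}=dF(\sgrad G).
\]
Thus $\{F,G\}$ is the derivative of $F$ along the flow of $G$. A Hamiltonian
is {\it complete} if its flow exists for all times.

Let $f:L\to\SP^1=\R/\Z$ be a smooth fibration and put $\alpha:=[f^*d\theta]$,
where $\theta$ is the coordinate on $\R/\Z$. Divide $\SP^1$ into consecutive
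closed arcs $\gamma_1,\ldots,\gamma_4$, listed in the direction of increasing
$\theta$. After a rotation we may assume that $\gamma_1$ starts at $0$. Put
\[
X_0:=f^{-1}(\gamma_1),\quad Y_1:=f^{-1}(\gamma_2),\quad
X_1:=f^{-1}(\gamma_3),\quad Y_0:=f^{-1}(\gamma_4).
\]
These compact sets cover $L$, and $X_0\cap X_1=Y_0\cap Y_1=\emptyset$. This
notation is fixed from now on. Following \cite{EP,EGM}, set
\[
pb_4^+:=\inf_{F,G}\,\max_M\,\{F,G\},\qquad
\bp_L(f):=1/pb_4^+\in(0,+\infty],
\]
where $F,G$ are compactly supported smooth functions on $M$ with
\begin{equation}
\label{eqn-FG}
F|_{X_0}\le0,\quad F|_{X_1}\ge1,\quad G|_{Y_0}\le0,\quad G|_{Y_1}\ge1.
\end{equation}
We allow $M$ to have a boundary, and then require $G$ to be complete. This is
automatic if the support of $G$ misses $\partial M$; see also
Remark~\ref{rem-boundary}.

\begin{thm}[{\cite[Theorem 3.5]{EGM}}]
\label{thm-main}
For every fibration $f:L\to\SP^1$ and every choice of the four arcs,
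\[
\bp_L(f)\le\df_L(\alpha).
\]
\end{thm}

The proof is given in Section~\ref{sec-comparison-pf}.

In \cite{EGM} this is written as $\gobp_L(\alpha)\le\df_L(\alpha)$, where
$\gobp_L(\alpha)$ is the supremum of $\bp_L(f)$ over all fibrations in the
class $\alpha$. Theorem~\ref{thm-intro} is the case of a linear fibration of a
torus. For the zero class there is nothing to prove, since the constant
isotopy gives $\df_L(0)=+\infty$.

\begin{rem}
\label{rem-boundary}
In \cite{EGM} the supports of $F$ and $G$ may meet $\partial M$ and no
condition is imposed there. Read literally, that convention makes the
inequality false. Take $M=[-1,1]\times\SP^1$ with $\omega=dr\wedge d\theta$,
$L=\{r=0\}$ and $f=\theta$. Functions of $\theta$ Poisson-commute, so
$\bp_L(f)$ would be infinite. On the other hand, by Stokes' theorem the
integral of $r\,d\theta$ over an embedded loop homotopic to $L$ lies in
$[-1,1]$, so $\df_L(\alpha)\le1$. Thus some condition at the boundary is
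needed in any proof.
\end{rem}

\subsection{Hamiltonian chords}
\label{subsec-chords}

A {\it chord} of a Hamiltonian is a trajectory of its flow that starts on
$X_0$ and ends on $X_1$. The dynamical content of Theorem~\ref{thm-main} is
the following statement.

\begin{prop}
\label{prop-chords}
Assume $\df_L(\alpha)<+\infty$. Then every complete Hamiltonian $G:M\to\R$
with $\Delta_G:=\min_{Y_1}G-\max_{Y_0}G>0$ has a chord of time-length at most
$\df_L(\alpha)/\Delta_G$.
\end{prop}

In \cite{EGM} such chords are obtained by combining Theorem~\ref{thm-main}
with \cite[Theorem 1.11]{EP}, which rests on a theorem of A.~Fathi
\cite{Fathi}. Our construction gives them directly, see
Section~\ref{subsec-pf-prop}.

Call a complete, possibly time-dependent, Hamiltonian $H_t:M\to\R$ {\it
adapted} if for all $t$ and for $i=0,1$
\[
H_t(y)=i\quad\text{and}\quad \sgrad H_t(y)=0\qquad\text{for all } y\in Y_i.
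\]
We denote its flow by $h_t$ and consider the condition
\begin{equation}
\label{eqn-no-chord}
h_t(X_0)\cap X_1=\emptyset\qquad\text{for all } 0\le t\le T.
\end{equation}

\begin{thm}
\label{thm-characterization}
If $\partial M=\emptyset$, then $\df_L(\alpha)$ is the supremum of all $T$
such that \eqref{eqn-no-chord} holds for some adapted Hamiltonian.
\end{thm}

The proof is given in Section~\ref{subsec-pf-characterization}.

\subsection{Discussion and an open question}

Let us explain how the two proofs of Theorem~\ref{thm-main} are related.
Suppose that $F=i$ near $X_i$ and $G=i$ near $Y_i$, and let $g_t$ be the flow
of $G$. The map $x\mapsto g_{t(1-F(x))}(x)$ pulls $\omega$ back to
$\omega+t\,dF\wedge dG$, and it is the map that Moser's method produces from
the primitive $(F-1)\,dG$. Its restriction to $L$ is our isotopy. This
restriction does not involve $F$, which is why it can be defined and checked
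without the deformed form.

By \cite[Theorem 1.11]{EP}, if $\bp_L(f)$ is finite, then every complete
autonomous $G$ with $\Delta_G>0$ has a chord of time-length at most
$\bp_L(f)/\Delta_G$. Together with Section~\ref{subsec-pf-main}, this shows
that $\bp_L(f)$ is the supremum in Theorem~\ref{thm-characterization} taken
over {\it autonomous} adapted Hamiltonians. For $M$ without boundary, the
question whether $\gobp_L=\df_L$ \cite[Question 3.6]{EGM}, which we do not
settle, therefore takes the following form.

\begin{question}
Suppose that \eqref{eqn-no-chord} holds for a time-dependent adapted
Hamiltonian. Does it hold for an autonomous one, possibly after replacing $f$
by another fibration in the class $\alpha$?
\end{question}

\section{The comparison of $\bp_L$ and $\df_L$ -- proofs}
\label{sec-comparison-pf}

\subsection{Moving one piece of $L$}

\begin{lemma}
\label{lem-move}
Let $H_t$ be an adapted Hamiltonian satisfying \eqref{eqn-no-chord}. Then
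\[
\psi_t(x):=
\begin{cases}
h_t(x), & x\in L\setminus X_1,\\
x, & x\in L\setminus X_0,
\end{cases}
\qquad 0\le t\le T,
\]
is a Lagrangian isotopy with $\Flux(\psi)_t=-t\alpha$.
\end{lemma}

\begin{proof}
The open subsets $L\setminus X_1$ and $L\setminus X_0$ cover $L$. Their
intersection lies in $Y_0\cup Y_1$, which $h_t$ fixes pointwise. So $\psi$ is
well defined and smooth, and $\psi_t$ is a Lagrangian embedding on each of the
two subsets. Hence two distinct points can have the same image only if one
lies in $X_0$ and the other in $X_1$, and this is excluded by
\eqref{eqn-no-chord}. Since $L$ is compact, $\psi_t$ is a Lagrangian
embedding.

The form $\beta_t$ equals $-d(H_t\circ h_t)$ on $L\setminus X_1$ and $0$ on
$L\setminus X_0$. To find its class, let $\tilde f:L\to[0,1)$ be the lift of
$f$, and let $k_t$ equal $H_t\circ h_t$ on $X_0$ and $1$ on $L\setminus X_0$.
Recall that $H_t\circ h_t=i$ on $Y_i$. Therefore $\tilde f$ and $k_t$ are both
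smooth, except that both drop by $1$ when one crosses the fiber $f^{-1}(0)$
from $Y_0$ into $X_0$. Thus $\tilde f-k_t$ is a smooth function on $L$, with
differential $f^*d\theta+\beta_t$. Hence $[\beta_t]=-\alpha$ for all $t$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-main}}
\label{subsec-pf-main}

Let $0<T<\bp_L(f)$. By the definition of $\bp_L(f)$, there are $F,G$
satisfying \eqref{eqn-FG} and a number $c>1$ with $c\max_M\{F,G\}<1/T$. Choose
a smooth function $u:\R\to\R$ with
\begin{equation}
\label{eqn-u}
u=0\ \text{on}\ (-\infty,0],\qquad u=1\ \text{on}\ [1,+\infty),\qquad
0\le u'\le c,
\end{equation}
and put $H:=u\circ G$. Since $\sgrad H=u'(G)\sgrad G$ and $G$ is constant
along its own flow, $H$ is complete. By \eqref{eqn-FG} and \eqref{eqn-u} it is
adapted. Moreover,
\[
\{F,H\}=u'(G)\,\{F,G\}<1/T.
\]
So $F$ grows by less than $1$ along any trajectory of $H$ of time-length at
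most $T$. As $F\le0$ on $X_0$ and $F\ge1$ on $X_1$, condition
\eqref{eqn-no-chord} holds. Lemma~\ref{lem-move} now gives
$T\le\df_L(\alpha)$, and the theorem follows. \qed

\section{Hamiltonian chords -- proofs}
\label{sec-chords-pf}

\subsection{Proof of Proposition~\ref{prop-chords}}
\label{subsec-pf-prop}

Adding a constant to $G$ and rescaling, we may assume that $\max_{Y_0}G=0$ and
$\min_{Y_1}G=1$. Take $T>\df_L(\alpha)$, $c>1$ and $u$ as in \eqref{eqn-u}.
The Hamiltonian $u\circ G$ is adapted and its flow is
$h_t(x)=g_{u'(G(x))t}(x)$, where $g_t$ is the flow of $G$. By
Lemma~\ref{lem-move}, condition \eqref{eqn-no-chord} fails, so $G$ has a chord
of time-length at most $cT$. The time-lengths of chords form a closed set,
because $X_0$ and $X_1$ are compact. It remains to let $c\to1$ and
$T\to\df_L(\alpha)$. \qed

\subsection{Proof of Theorem~\ref{thm-characterization}}
\label{subsec-pf-characterization}

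We use the following form of the standard Hamiltonian isotopy extension
argument.

\begin{lemma}
\label{lem-extension}
Assume $\partial M=\emptyset$. Let $\psi$ be a Lagrangian isotopy and let
$k_t$ be a smooth family of functions on $L$ such that $\beta_t=-dk_t$ on a
fixed open neighborhood $W\subset L$ of a compact set $C$. Then there is a
compactly supported Hamiltonian $K_t$ with
\[
K_t\circ\psi_t=k_t\ \text{ on } L,\qquad
(\sgrad K_t)\circ\psi_t=\partial_t\psi_t\ \text{ on } C.
\]
In particular, the flow of $K_t$ agrees with $\psi_t$ on $C$.
\end{lemma}

\begin{proof}
Choose tubular neighborhoods of $\psi_t(L)$ depending smoothly on $t$, and
extend $k_t\circ\psi_t^{-1}$ to a smooth family of functions $K_t^0$ on them.
Along $\psi_t(W)$ the covector $-\omega(\partial_t\psi_t,\cdot)-dK_t^0$
vanishes on the tangent spaces of $\psi_t(L)$. It is therefore a fiberwise
linear function on the normal bundle over $\psi_t(W)$. Multiply it by a
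cut-off function on the base that is supported in $W$ and equals $1$ on $C$,
and add the result to $K_t^0$. The sum has the required values and
differentials. Cutting it off away from $\psi_t(L)$ gives $K_t$.
\end{proof}

By Lemma~\ref{lem-move}, the supremum in the theorem is at most
$\df_L(\alpha)$. For the opposite inequality, let $\psi$ satisfy
\eqref{eqn-flux}. We shall find an adapted Hamiltonian satisfying
\eqref{eqn-no-chord} with the same $T$.

Let $\eta$ be a 1-form on $\SP^1$ of integral $1$, supported in the interior
of $\gamma_1$. Since $[\beta_t]=-\alpha=-[f^*\eta]$, we can write
$\beta_t+f^*\eta=-dk_t$ for a smooth family of functions $k_t$. Apply
Lemma~\ref{lem-extension} with $C=Y_1\cup X_1\cup Y_0$, and let $\kappa_t$ be
the flow of the resulting Hamiltonian $K_t$. The Lagrangian isotopy
$\psi'_t:=\kappa_t^{-1}\circ\psi_t$ fixes $Y_1\cup X_1\cup Y_0$ pointwise, and
its 1-forms are
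\[
\beta'_t=\beta_t+d(K_t\circ\psi_t)=-f^*\eta .
\]

Next choose a smooth function $\ell:\SP^1\to\R$ with $\ell=0$ on $\gamma_4$
and $d\ell=\eta$ near $\gamma_4\cup\gamma_1\cup\gamma_2$. Then $\ell=1$ on
$\gamma_2$. Apply Lemma~\ref{lem-extension} to the isotopy $\psi'$, the
function $\ell\circ f$ and the set $C=Y_0\cup X_0\cup Y_1$, and call the
resulting Hamiltonian $H_t$. It is adapted, because $\psi'$ is stationary on
$Y_i$ and $\ell\circ f=i$ there. Its flow agrees with $\psi'_t$ on $X_0$.
Since $\psi'_t$ is injective and fixes $X_1$,
\[
h_t(X_0)\cap X_1=\psi'_t(X_0)\cap\psi'_t(X_1)=\emptyset,\qquad 0\le t\le T.
\]
This is \eqref{eqn-no-chord}. \qed

\end{document}
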